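\documentclass[12pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{mathptmx}
\usepackage[hidelinks]{hyperref}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calV}{\mathcal{V}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\title{Tarski monsters and\\ semisimple varieties of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\renewcommand{\abstractname}{}

\begin{abstract}
\noindent We show that for every sufficiently large prime~$p$ there is a nonabelian variety of groups of exponent~$p$ in which every group is a subdirect product of simple groups. It is generated by a Tarski monster that embeds into every nonabelian group satisfying its laws. Normal closures are first-order definable in this variety, so that Baker's characterization of that property fails without local finiteness. The proof uses iterated small cancellation to build a group in which the simplicity of all subgroups is witnessed by words of bounded length.
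\end{abstract}

\section{Introduction}

A single law can force a structure theory. A ring that satisfies~$x^2=x$ is a subdirect product of fields with two elements, and a ring that satisfies~$x^n=x$ for some~$n\geqslant2$ is still a subdirect product of fields. A variety of algebras is called {\em semisimple} if all of its members are subdirect products of simple ones, or equivalently, if its subdirectly irreducible members are simple. Among the varieties of groups, the abelian ones of squarefree exponent are semisimple. Are there any others?

The obvious candidates fail. The variety generated by the alternating group of degree five contains the symmetric group of degree three, which is subdirectly irreducible and not simple. More generally, every nonabelian finite group has a nonabelian solvable subgroup, and that subgroup has a subdirectly irreducible quotient which is not simple. In a semisimple variety, therefore, all finite groups are abelian.

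Whether a nonabelian variety can have even this weaker property was one of Hanna Neumann's problems~\cite{Neumann, Kovacs+Newman}. Olshanskii~\cite{Olshanskii:varieties} found the first example. It contains~$\bbZ/4$, so it is not semisimple. Kozhevnikov~\cite{Kozhevnikov} later constructed continuum many examples of large prime exponent whose proper subvarieties are abelian. These results control the finite members and the subvarieties. They do not determine the infinite subdirectly irreducible members, and as far as we know the existence of a nonabelian semisimple variety of groups has remained open.

A second question has stopped at the same place. A variety of groups has {\em definable principal congruences}~\cite{Baldwin+Berman} if one first-order formula expresses, in all of its members, that~$d$ lies in the normal closure of~$c$. Following work of Burris and Lawrence~\cite{Burris+Lawrence}, Baker~\cite{Baker} proved that a locally finite variety of groups has this property if and only if it satisfies the law~$[x,y,x]=1$. Such a variety is nilpotent. This leaves open whether local finiteness is needed.

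Both questions are answered here. Theorem~\ref{thm:main} provides a nonabelian semisimple variety of exponent~$p$ for every sufficiently large prime~$p$. It is generated by a Tarski monster~$T$, and each of its nonabelian members contains~$T$. By Corollary~\ref{cor:dpc}, it has definable principal congruences, although it is far from nilpotent.

It is not enough for this purpose to have a group whose nontrivial subgroups are simple, because the variety also contains the ultrapowers of that group. We need simplicity to be uniform. Theorem~\ref{thm:monster} gives a group~$T$ and a bound~$\ell$ such that any two elements~$c\neq1$ and~$t$ satisfy an equation
\begin{equation}\label{eq:uniform}
t=(t^{i_1}ct^{-i_1})\cdots(t^{i_k}ct^{-i_k})\quad\text{with }k\leqslant\ell.\tag{$\star$}
\end{equation}
The construction follows the geometric approach to the Burnside problem of Delzant and Gromov~\cite{Delzant+Gromov}, as developed by Coulon~\cite{Coulon:geometry, Coulon:partial}. Along with the powers, each step imposes relators modeled on those of Olshanskii's monsters~\cite{Olshanskii:book}, with a number of syllables that does not depend on the step. To find the step that is responsible for a given pair of elements we use a device of Coulon and Steenbock~\cite{Coulon+Steenbock}. The passage from the group to the variety adapts J\'onsson's lemma~\cite{Jonsson} and the Boolean product decompositions known from discriminator varieties~\cite[Chapter~IV]{Burris+Sankappanavar}.

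The text is organized as follows. Section~\ref{sec:spaces} collects what we use from hyperbolic geometry and small cancellation theory. Section~\ref{sec:tame} introduces the actions we work with and two tools for them. In Section~\ref{sec:relators} we write down the relators for one step, and in Section~\ref{sec:quotients} we show that the step can be repeated. The limit is studied in Section~\ref{sec:monsters}. The final Section~\ref{sec:varieties} deals with varieties, and it depends on the others only through the statement of Theorem~\ref{thm:monster}.

\section{Hyperbolic spaces}\label{sec:spaces}

This section fixes our conventions and states the results that we take from the literature.

\subsection{Standard estimates}

Hyperbolic spaces will be proper and geodesic, and groups will act on them properly, cocompactly, and by isometries. An element~$g$ has infinite order if and only if its stable length~$\|g\|=\lim d(x,g^nx)/n$ is positive. An {\em axis} of~$g$ is then a geodesic line from its repelling to its attracting fixed point at infinity. A subgroup is {\em elementary} if it is finite or virtually infinite cyclic. A set of isometries {\em moves~$x$ by at most~$r$} if~$d(x,gx)\leqslant r$ for all of its elements~$g$.

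There is an absolute constant~$\kappa$ such that the following statements hold in every~$\delta$-hyperbolic space, where~$\delta>0$ and~$\varepsilon=\kappa\delta$.

\begin{itemize}
\item[(H1)] If~$y$ and~$z$ have Gromov product~$P$ at~$x$, then the points at distance~$P$ from~$x$ on~$[x,y]$ and~$[x,z]$ are at most~$\varepsilon$ apart. An isometry that moves~$x$ and~$y$ by at most~$r$ moves all points of~$[x,y]$ by at most~$r+\varepsilon$.

\item[(H2)] If~$g$ moves the ends of a geodesic~$\gamma\colon[0,D]\to X$ by at most~$r$, where~$r\geqslant\varepsilon$, then there is a number~$\theta\in[-r,r]$ with~$d(g^{\pm1}\gamma(s),\gamma(s\pm\theta))\leqslant\varepsilon$ for all~$s\in[3r,D-3r]$.

\item[(H3)] If~$\gamma$ is an axis of~$g$, then~$d(g^n\gamma(s),\gamma(s+n\|g\|))\leqslant\varepsilon$ for all~$n$ and~$s$. If~$\|g\|\geqslant\varepsilon$, then every point~$x$ lies within~$d(x,gx)$ of~$\gamma$.

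\item[(H4)] If the~$\varepsilon$-neighborhoods of two geodesic lines meet in a set of diameter greater than~$D$, then the lines have parametrizations by arc length that are at most~$10\varepsilon$ apart on an interval of length~$D-2\varepsilon$.

\item[(H5)] Let~$P\geqslant\varepsilon$, and let~$(x_i\,|\,i\in\bbZ)$ be points with~$d(x_i,x_{i+1})\geqslant100P$ such that~$x_{i-1}$ and~$x_{i+1}$ have Gromov product at most~$P$ at~$x_i$. Then
\[
d(x_i,x_j)\geqslant\sum_{i\leqslant k<j}\big(d(x_k,x_{k+1})-2P-\varepsilon\big).
\]
The sequence joins two distinct points at infinity, and every geodesic line between these passes within~$P+\varepsilon$ of the~$x_i$, in their order.

\item[(H6)] A finite group of isometries moves some point by at most~$\varepsilon$. So does a pair~$\{c,t\}$ such that~$c$,~$t$, and~$ct$ have finite order.
\end{itemize}

See~\cite{CDP} for the general theory. The first four statements follow from approximation by trees. For~(H5) see also~\cite[Lemma~1]{Arzhantseva+Lysenok}, and for the second half of~(H6) see~\cite[Theorem~1.4]{Breuillard+Fujiwara}.

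\subsection{Cones}

Let~$G$ act on a~$\delta$-hyperbolic space~$X$. Every infinite cyclic subgroup~$H$ has a {\em cylinder}~$Y_H\subseteq X$, see~\cite[Section~2]{Coulon:geometry}. This is a strongly quasi-convex set whose stabilizer is the maximal elementary subgroup containing~$H$. We take~$\kappa$ so large that the~$5\delta$-neighborhood~$Y_H^{+5\delta}$ lies within~$\varepsilon$ of every axis of a generator of~$H$.

Let~$\calH$ be a union of finitely many conjugacy classes of infinite cyclic subgroups. The {\em cone-off}~$\dot X$ of radius~$\rho$ is obtained by attaching a hyperbolic cone of radius~$\rho$ to~$Y_H$ for each~$H\in\calH$, see~\cite[Sections~4 and~5]{Coulon:geometry}. It is a length space, with metric~$\dot d$, on which~$G$ acts by isometries (not properly). The complement of~$X$ is the disjoint union of the open balls of radius~$\rho$ around the apices. A point at distance~$s\leqslant\rho$ from an apex is at distance~$\rho-s$ from a point of~$X$, and distinct apices are at least~$2\rho$ apart. For~$x,y\in X$ we have~$\dot d(x,y)\leqslant d(x,y)$, and
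\begin{equation}\label{eq:sinh}
d(x,y)\leqslant\pi\sinh(\dot d(x,y)/2)\quad\text{if }\dot d(x,y)<2\rho.
\end{equation}

\subsection{Small cancellation}

Let~$K$ be the normal subgroup generated by the members of~$\calH$, and set~$\bar G=G/K$ and~$\bar X=\dot X/K$. Images in these quotients are marked with a bar.

\begin{theorem}{\upshape\bf(Small cancellation)}\label{thm:sc}
There are absolute positive constants~$\delta_0$, $\delta_1$, $\Delta_0$, and~$\rho_0$ with the following property. Suppose that~$\delta\leqslant\delta_0$ and~$\rho\geqslant\rho_0$, that the generators of the members of~$\calH$ have stable length at least~$10\pi\sinh\rho$, and that~$Y_H^{+5\delta}\cap Y_{H'}^{+5\delta}$ has diameter at most~$\Delta_0$ for all~$H\neq H'$ in~$\calH$.
\begin{itemize}
\item[\upshape(1)] The space~$\bar X$ is proper, geodesic, and~$\delta_1$-hyperbolic, and~$\bar G$ acts on it properly and cocompactly.
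\item[\upshape(2)] If~$v$ is the apex over~$Y_H$, then~$\mathrm{Stab}(Y_H)/H$ maps isomorphically onto the stabilizer of~$\bar v$.
\item[\upshape(3)] If~$x\in\dot X$ has distance at least~$\rho/10$ from all apices, then the open ball of radius~$\rho/20$ around~$x$ maps isometrically onto that around~$\bar x$.
\item[\upshape(4)] The group~$K$ acts freely on the complement of the apices.
\end{itemize}
\end{theorem}

This is Coulon's form of the theorem of Delzant and Gromov. It is proved in~\cite[Sections~3 and~6]{Coulon:geometry}, see Theorem~6.11 there. The local statements are also collected in~\cite[Theorem~A.3]{Coulon+Sela}. Note that the members of~$\calH$ need not be generated by proper powers, and that~$\delta_1$ does not depend on~$\rho$.

\section{Tame actions}\label{sec:tame}

In this section we isolate two conditions on an action that let us decide from the geometry whether elements commute. Throughout,~$p$ is an odd prime.

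\subsection{Centralizers and overlaps}

\begin{definition}
Let~$X$ be~$\delta$-hyperbolic, let~$\varepsilon=\kappa\delta$, and let~$A\geqslant3\varepsilon$. An action of~$G$ on~$X$ is {\em$A$-tame} if the following hold.
\begin{itemize}
\item[(A1)] Every elementary subgroup of~$G$ is cyclic of order~$1$,~$p$, or~$\infty$.
\item[(A2)] Two elements commute if they both move two points at distance at least~$A$ by at most~$6\varepsilon$.
\end{itemize}
\end{definition}

We fix such an action for the rest of the section, and we write~$E(g)$ for the centralizer of an element~$g\neq1$.

\begin{lemma}\label{lem:centralizers}
The group~$E(g)$ is cyclic and self-normalizing, and it is the centralizer of each of its nontrivial elements.
\end{lemma}

\begin{proof}
If~$g$ has infinite order, then it lies in a unique maximal elementary subgroup, the stabilizer of its pair of fixed points at infinity. This subgroup is self-normalizing and contains the centralizers of its elements of infinite order, and it is cyclic by~(A1). If~$g$ has order~$p$, then~(A1) shows that the normalizer of~$\langle g\rangle$ has no element of infinite order. Torsion subgroups of hyperbolic groups are finite, so this normalizer is~$\langle g\rangle$.
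\end{proof}

We will use two consequences without comment. Commuting is a transitive relation on the nontrivial elements, and~$g$ commutes with~$tgt^{-1}$ only if it commutes with~$t$.

The next result is a version of the Margulis lemma in~\cite{Coulon:partial}.

\begin{proposition}{\upshape\bf(Overlaps)}\label{prop:overlaps}
Let~$r\geqslant A$. If~$g$ and~$h$ both move two points at distance at least~$20r$ by at most~$r$, then they commute.
\end{proposition}

\begin{proof}
Let~$\gamma\colon[0,D]\to X$ be a geodesic between the two points, and suppose that~$u=ghg^{-1}h^{-1}$ is nontrivial. The elements~$u$, $gug^{-1}$, and~$huh^{-1}$ are words of length at most six with exponent sum zero in~$g$ and in~$h$. By~(H2), they move~$\gamma(9r)$ and~$\gamma(D-9r)$ by at most~$6\varepsilon$, so they commute by~(A2). Then~$g$ and~$h$ lie in the cyclic group~$E(u)$, a contradiction.
\end{proof}

\subsection{Chains}

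Our relators will be products of high powers. The following notion describes their axes.

\begin{definition}
Let~$r\geqslant A$. An {\em$r$-chain} consists of points~$x_i\in X$ and elements~$f_i\in G$, for~$i\in\bbZ$, such that~$d(x_i,x_{i+1})\geqslant10^4r$, the element~$f_i$ moves~$x_i$ and~$x_{i+1}$ by at most~$r$, and~$f_i$ does not commute with~$f_{i+1}$.
\end{definition}

\begin{proposition}{\upshape\bf(Axes of chains)}\label{prop:chains}
Given an~$r$-chain, suppose that~$w\in G$ and~$k\geqslant1$ satisfy~$wx_i=x_{i+k}$ for all~$i$. Then~$w$ has infinite order, and
\[
\|w\|\geqslant\sum_{0\leqslant i<k}\big(d(x_i,x_{i+1})-100r\big).
\]
Every axis of~$w$ can be cut into consecutive intervals~$I_i$ such that the length of~$I_i$ differs from~$d(x_i,x_{i+1})$ by at most~$100r$, and~$f_i$ moves all points of~$I_i$ by at most~$102r$. No nontrivial element moves all points of~$I_i\cup I_{i+1}$ by at most~$110r$.
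\end{proposition}

\begin{proof}
Let~$P$ be the Gromov product of~$x_{i-1}$ and~$x_{i+1}$ at~$x_i$. By~(H1), both~$f_{i-1}$ and~$f_i$ move~$x_i$ and a point at distance~$P$ from it by at most~$r+3\varepsilon\leqslant2r$. Proposition~\ref{prop:overlaps} gives~$P<40r$. Now~(H5) yields the estimate for~$\|w\|$, and it allows us to cut an axis at points within~$50r$ of the~$x_i$. The element~$f_i$ moves the ends of~$I_i$ by at most~$101r$, and~(H1) bounds its displacement in between. The intervals have length at least~$9900r$. An element as in the last statement would therefore commute with both~$f_i$ and~$f_{i+1}$, again by Proposition~\ref{prop:overlaps}.
\end{proof}

We call~$E(f_i)$ the {\em label} of~$I_i$. Adjacent intervals have different labels.

\section{Relators}\label{sec:relators}

We now describe one step of the construction and check that Theorem~\ref{thm:sc} applies to it.

\subsection{Constants and admissible actions}\label{ssec:constants}

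The constants are chosen once and for all, in the following order. From now on
\[
\varepsilon=\kappa\delta_1,\qquad
\beta=\pi\sinh(10\varepsilon),\qquad
A=21\beta,\qquad
\rho=\max\{\rho_0,10^8\beta\}.
\]
Choose an integer~$M\geqslant10^5$ so large that~$B=\Delta_0/(1000M)$ satisfies
\[
B\leqslant\varepsilon\qquad\text{and}\qquad M^2B\geqslant20\pi\sinh\rho.
\]
Set~$\tau=\varepsilon B/(2\beta)$, and choose~$0<\lambda\leqslant1/2$ with
\begin{equation}\label{eq:lambda}
\lambda\delta_1\leqslant\delta_0\qquad\text{and}\qquad
\lambda\rho\lceil\varepsilon/\tau\rceil\leqslant B/100.
\end{equation}
Finally, let~$p$ be any odd prime with~$p\lambda\tau\geqslant10\pi\sinh\rho$.

\begin{definition}
Let~$G$ be generated by two elements~$a$ and~$b$ that do not commute. An action of~$G$ on a~$\delta_1$-hyperbolic space~$X$ with base point~$o$ is {\em admissible} if it is~$A$-tame and the following hold.
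\begin{itemize}
\item[(A3)] All elements of infinite order have stable length at least~$\tau$.
\item[(A4)] The generators move~$o$ by at most~$2\rho$, and every point lies within~$2\rho$ of the orbit of~$o$.
\end{itemize}
\end{definition}

\begin{example}\label{ex:tree}
The free group on~$a$ and~$b$ acts admissibly on its Cayley tree with edges of length~$\rho$. Here every nontrivial element moves every point by at least~$\rho$.
\end{example}

Fix an admissible action, and let~$\lambda X$ be the space~$X$ with its metric multiplied by~$\lambda$. The action on~$\lambda X$ is~$\lambda A$-tame, and the standard estimates hold there with~$\lambda\varepsilon$ in place of~$\varepsilon$. Both of these numbers are at most~$B/100$. In this section and the next, displacements and stable lengths of elements of~$G$ are measured in~$\lambda X$ unless we say otherwise.

\subsection{Power relators and pair relators}

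The {\em power relators} are the elements~$f^p$, where~$f$ generates a maximal infinite cyclic subgroup and~$\|f\|\leqslant B$. They form finitely many conjugacy classes.

A {\em basic pair} is a pair~$(g_0,t)$ of noncommuting elements that move~$o$ by at most~$5\rho$ in the original space~$X$, with~$g_0$ of infinite order. Its {\em marked pair} is~$(g,h)$, where~$g$ is the least positive power of~$g_0$ with~$\|g\|\geqslant B$, and~$h=tgt^{-1}$. The elements~$g$ and~$h$ do not commute.

By~\eqref{eq:lambda}, the elements~$g_0$, $t$, $a$, and~$b$ move~$o$ by at most~$B/20$. Applying~(H3) to the power of~$g_0$ with exponent~$\lceil\varepsilon/\tau\rceil$, we see that~$o$ lies within~$B/20$ of an axis of~$g_0$. It follows that
\begin{equation}\label{eq:marked}
\|g\|=\|h\|\geqslant B,\qquad d(o,go)\leqslant2B,\qquad d(o,ho)\leqslant3B.
\end{equation}

There are finitely many basic pairs. We {\em select} some of them in such a way that every marked pair is simultaneously conjugate to the marked pair of exactly one selected pair.

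Let~$(g_0,t)$ be selected, with marked pair~$(g,h)$. Put~$y_n=g$ for even~$n$ and~$y_n=h$ for odd~$n$, and put~$z_1=t$, $z_2=a$, $z_3=b$. For~$j=1,2,3$ we define the {\em pair relator}
\begin{equation}\label{eq:relator}
R_j=W_j(g,h)\,z_j^{-1},\qquad W_j(g,h)=y_{2jM}^{\,2jM}\;y_{2jM+1}^{\,2jM+1}\cdots y_m^{\,m}.
\end{equation}
Here~$m$ is~$2jM+M$ or~$2jM+M+1$, chosen so that~$y_m$ does not commute with~$z_j^{-1}gz_j$. This is possible because that element cannot commute with both~$g$ and~$h$. All exponents lie between~$2M$ and~$8M$, and the three relators use disjoint sets of exponents.

Every pair relator~$R=R_j$ comes with a chain. For~$2jM\leqslant n\leqslant m$, let~$w_n$ be the product of the syllables of~$W_j$ that precede~$y_n^n$, and set
\[
x_n=w_no,\qquad f_n=w_ny_nw_n^{-1}.
\]
Extend these data periodically by means of~$R$. Within a period we have
\begin{equation}\label{eq:consecutive}
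(f_n,f_{n+1})=w_{n+1}(y_n,y_{n+1})w_{n+1}^{-1},
\end{equation}
so that consecutive elements do not commute. At the {\em seam} between two periods this follows from the choice of~$m$. By~\eqref{eq:marked}, the distances between consecutive points lie between~$MB$ and~$25MB$, and~$f_n$ moves~$x_n$ and~$x_{n+1}$ by at most~$5B$. We thus have an~$r$-chain for~$r=5B$. Proposition~\ref{prop:chains} shows that
\begin{equation}\label{eq:long}
\|R\|\geqslant M^2B/2\geqslant10\pi\sinh\rho,
\end{equation}
and it cuts the axes of~$R$ into labeled intervals with lengths between~$9900r$ and~$26MB$.

\subsection{The small cancellation condition}

There is no bound on the number of pair relators that is independent of the action. This does no harm, because four consecutive labels determine the relator.

\begin{proposition}{\upshape\bf(Recognition of pair relators)}\label{prop:recognition}
Let~$R$ and~$R'$ be pair relators, and let~$q\in G$. Suppose that axes of~$qRq^{-1}$ and~$R'$, parametrized in either direction, are at most~$B$ apart on an interval~$J$ of length~$999MB$. Then~$R=R'$ and~$q\in\langle R\rangle$.
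\end{proposition}

\begin{proof}
The two axes induce two partitions of~$J$ into labeled intervals. If an interval of the first and an interval of the second share a segment of~$J$ of length~$2200r$, then their labels agree, by Proposition~\ref{prop:overlaps} with~$110r$ in place of~$r$. Adjacent labels differ. Therefore every cut point of either partition that is at least~$2200r$ away from the ends of~$J$ lies within~$2200r$ of a cut point of the other. Since the cut points of one partition are at least~$9900r$ apart, this matches consecutive cut points with consecutive cut points, and matched intervals share a segment of length at least~$5500r$. We obtain at least thirty consecutive matched intervals with equal labels.

Among these, each partition has at most one seam. We can therefore find four consecutive matched intervals that are not separated by a seam of either. After multiplying~$q$ on the left by a power of~$R'$ and on the right by a power of~$R$, we may assume that they belong to the initial periods of both chains. Let~$n-1,\dots,n+2$ be their indices for~$R$.

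Put~$u_k=f_k^k$. For~$k=n$ and~$k=n+1$ we have
\[
f_{k+1}=u_kf_{k-1}u_k^{-1}.
\]
By Lemma~\ref{lem:centralizers}, no other element of~$E(f_k)$ conjugates~$E(f_{k-1})$ to~$E(f_{k+1})$. The four labels thus determine~$u_n$ and~$u_{n+1}$. Read in the opposite direction, they would produce~$u_{n+1}^{-1}$ and~$u_n^{-1}$. The same holds for~$R'$. Since
\[
\|u_{n+1}\|/\|u_n\|=(n+1)/n,
\]
the two chains run in the same direction, and the four intervals have the same indices in both. Roots are unique in the infinite cyclic labels, so that~$qf_kq^{-1}=f'_k$ for~$k=n$ and~$k=n+1$.

By~\eqref{eq:consecutive}, the marked pairs of~$R$ and~$R'$ are conjugate, and so both relators come from the same selected pair. The index~$n$ determines~$j$, which gives~$R=R'$. Finally,~$q$ now commutes with~$f_n$ and~$f_{n+1}$, so it is trivial. The original~$q$ was therefore a power of~$R$.
\end{proof}

Let~$\calH$ consist of the cyclic groups generated by the conjugates of the relators of both kinds.

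\begin{proposition}\label{prop:sc}
Theorem~\ref{thm:sc} applies to~$\lambda X$ and~$\calH$. The stabilizer in~$G$ of an apex is infinite cyclic, and its generators have stable length at most~$B$ or at least~$10\pi\sinh\rho$. The stabilizer in~$\bar G$ of an apex has order~$p$ or~$1$.
\end{proposition}

\begin{proof}
The relators are long enough by~(A3), the choice of~$p$, and~\eqref{eq:long}. Suppose that the bound~$\Delta_0=1000MB$ fails for~$H$ and~$H'$. By~(H4), their axes are at most~$B/10$ apart on an interval of length~$999MB$. If~$H$ is generated by a power relator~$f^p$, then~$f$ moves the corresponding points of both axes by at most~$2B$. By Proposition~\ref{prop:chains}, the group~$H'$ cannot then come from a pair relator, and if it comes from a power relator, then~$H=H'$ by Proposition~\ref{prop:overlaps}. If both groups come from pair relators, then~$H=H'$ by Proposition~\ref{prop:recognition}. That proposition also gives~$E(R)=\langle R\rangle$ for all pair relators~$R$, and the statements about stabilizers follow.
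\end{proof}

\section{Quotients}\label{sec:quotients}

Let~$\dot X$ be the cone-off of~$\lambda X$ with respect to~$\calH$, and let~$\bar G$ and~$\bar X$ be the resulting quotients. We show in this section that the new action is admissible, with the same constants as before. We also exhibit commutators that keep their infinite order.

\subsection{Lifts}

A point of~$\dot X$ or~$\bar X$ is {\em shallow} if it has distance at least~$\rho/2$ from all apices. Let~$x\in\dot X$ be shallow, and suppose that~$\bar g\in\bar G$ moves~$\bar x$ by less than~$\rho/20$. By parts~(3) and~(4) of Theorem~\ref{thm:sc}, there is a unique preimage~$g$ with~$\dot d(x,gx)<\rho/20$, and it satisfies~$\dot d(x,gx)=d(\bar x,\bar g\bar x)$. We call it the {\em lift of~$\bar g$ at~$x$}.

By uniqueness, the lift of a product is the product of the lifts whenever both factors move~$\bar x$ by less than~$\rho/40$. In particular, a subgroup that moves~$\bar x$ by less than~$\rho/40$ lifts to an isomorphic subgroup of~$G$.

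\begin{lemma}\label{lem:transport}
Suppose that a path starting at~$\bar x$ consists of shallow points that~$\bar g$ moves by at most~$\rho/50$. Then it is covered by a path starting at~$x$, and~$\bar g$ has the same lift at all points of that path.
\end{lemma}

\begin{proof}
The covering path exists by Theorem~\ref{thm:sc}(3). The lift at one of its points moves every point within~$\rho/100$ of it by at most~$\rho/25$ in~$\dot X$. Hence the lift is locally constant along the path.
\end{proof}

\begin{lemma}\label{lem:base}
Suppose that~$S\subseteq\bar G$ moves a point~$\bar z$ by at most~$e$, where~$e\leqslant10\varepsilon$. Then~$S$ fixes an apex, or there is a point~$x\in\lambda X$ with~$d(\bar x,\bar z)\leqslant e/2$. In the second case, the lifts of the elements of~$S$ at any such~$x$ move it by at most~$\beta$ in~$\lambda X$.
\end{lemma}

\begin{proof}
If~$\bar z$ is closer than~$\rho-e/2$ to an apex, then~$S$ moves that apex by less than~$2\rho$, and so it fixes it. Otherwise there is a point~$x$ as stated. The set~$S$ moves~$\bar x$ by at most~$2e$, and~\eqref{eq:sinh} gives the bound~$\pi\sinh e\leqslant\beta$.
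\end{proof}

\subsection{The induction step}

\begin{proposition}\label{prop:induction}
The action of~$\bar G$ on~$\bar X$, with base point~$\bar o$, is admissible.
\end{proposition}

\begin{proof}
The commutator of~$a$ and~$b$ moves~$o$ by less than~$\rho/20$. If its image were trivial, it would be the lift of the identity. Hence~$\bar a$ and~$\bar b$ do not commute. Every point of~$\dot X$ lies within~$\rho+2\lambda\rho$ of the orbit of~$o$, and~(A4) follows.

We turn to~(A1). A finite subgroup~$S$ of~$\bar G$ moves a point by at most~$\varepsilon$. By Lemma~\ref{lem:base} it fixes an apex or lifts to~$G$, so its order is~$1$ or~$p$. Suppose that it is~$p$. We claim that the centralizer of~$S$ is finite.

Assume first that~$S$ fixes an apex~$\bar v$. If it fixed a second one, then by~(H1) it would move a point at distance~$\rho/2$ from~$\bar v$ by at most~$\varepsilon$. This point is shallow, and lifting~$S$ there would give a subgroup of order~$p$ of~$G$ that fixes an apex. That contradicts Proposition~\ref{prop:sc}. So~$\bar v$ is the only apex fixed by~$S$, and the centralizer lies in the finite stabilizer of~$\bar v$.

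Assume next that~$S=\langle\bar c\rangle$ fixes no apex, and let~$\bar x$ be a point that it moves by at most~$\varepsilon$. If~$\bar u$ centralizes~$S$, then~$S$ moves all points of a geodesic from~$\bar x$ to~$\bar u\bar x$ by at most~$2\varepsilon$. These points are shallow by Lemma~\ref{lem:base}. The geodesic is covered by a path from~$x$ to~$ux$ for some preimage~$u$ of~$\bar u$. By Lemma~\ref{lem:transport}, the lift~$c$ of~$\bar c$ at~$x$ is also its lift at~$ux$, and so is~$ucu^{-1}$. Thus~$u$ lies in~$E(c)=\langle c\rangle$. This proves the claim.

An infinite elementary group without involutions is an extension of~$\bbZ$ by a finite normal subgroup, and that subgroup has an infinite centralizer. By the claim it is trivial, which proves~(A1).

For~(A2), suppose that~$\bar g$ and~$\bar h$ move two points at distance at least~$A$ by at most~$6\varepsilon$. Then they move two points at distance exactly~$A$ by at most~$7\varepsilon$. If they fix a common apex, they commute. Otherwise, Lemma~\ref{lem:base} and Theorem~\ref{thm:sc}(3) provide points~$x,y\in\lambda X$ with
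\[
A-7\varepsilon\leqslant\dot d(x,y)\leqslant A+7\varepsilon
\]
whose images are within~$7\varepsilon/2$ of those two points. The lifts~$g$ and~$h$ at~$x$ move~$y$ by at most~$2A+28\varepsilon<\rho/20$ in~$\dot X$, so they are also the lifts at~$y$. In~$\lambda X$ they therefore move~$x$ and~$y$ by at most~$\beta$, and these points are at least~$A-7\varepsilon\geqslant20\beta$ apart. By Proposition~\ref{prop:overlaps}, the lifts commute.

For~(A3), let~$\bar g$ have infinite order. We may assume that~$\|\bar g\|\leqslant\varepsilon$, and we set~$N=\lfloor\varepsilon/\|\bar g\|\rfloor$. The elements~$\bar g,\dots,\bar g^N$ move a point of an axis by at most~$2\varepsilon$, and they fix no apex. Let~$x$ be as in Lemma~\ref{lem:base}, and let~$g$ be the lift of~$\bar g$ at~$x$. By induction,~$g^N$ is the lift of~$\bar g^N$, so that~$N\|g\|\leqslant\beta$. On the other hand~$\|g\|>B$, because otherwise~$g^p$ would be a power of a power relator. Hence~$\varepsilon/\|\bar g\|<2N<2\beta/B$, that is,~$\|\bar g\|>\tau$.
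\end{proof}

\subsection{Elements that survive}

\begin{lemma}\label{lem:survival}
Suppose that~$g\in G$ has infinite order, fixes no apex, and moves a point~$x\in\lambda X$ by at most~$\rho/100$. Then~$\bar g$ has infinite order.
\end{lemma}

\begin{proof}
Otherwise the group~$\langle\bar g\rangle$ moves a point~$\bar z$ by at most~$\varepsilon$, and~$\bar g$ moves all points of~$[\bar x,\bar z]$ by at most~$\rho/50$. Follow this geodesic until it reaches~$\bar z$ or first comes within~$\rho/2$ of an apex, and cover that part by a path from~$x$. By Lemma~\ref{lem:transport}, the element~$g$ is the lift of~$\bar g$ at the end point. In the first case~$\langle\bar g\rangle$ lifts there to a finite group containing~$g$. In the second case~$g$ moves an apex by less than~$2\rho$, so it fixes it. Both are impossible.
\end{proof}

\begin{proposition}{\upshape\bf(Surviving commutators)}\label{prop:commutator}
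Let~$c,t\in G$ be noncommuting elements that move a point~$x\in\lambda X$ by at most~$\beta$, and suppose that~$f\in\{c,t,ct\}$ has infinite order. Then there are an integer~$n$ and an element~$c'\in\{c,tct^{-1}\}$ such that
\[
g=f^nc'f^{-n}c'^{-1}
\]
moves~$x$ by at most~$\rho/100$ and has infinite order in~$\bar G$.
\end{proposition}

\begin{proof}
Choose~$c'$ so that it does not commute with~$f$. Then~$f'=c'fc'^{-1}$ does not commute with~$f$ either. The elements~$f$, $c'$, and~$f'$ move~$x$ by at most~$2\beta$, $3\beta$, and~$8\beta$, respectively. Let~$n\geqslant1$ be minimal with~$d(x,f^nx)\geqslant10^5\beta$. This distance exceeds~$10^5\beta$ by at most~$2\beta$, and it differs from~$d(x,f'^{-n}x)$ by at most~$6\beta$. Hence~$g=f^nf'^{-n}$ moves~$x$ by at most~$10^6\beta\leqslant\rho/100$. The data
\[
x_0=x,\qquad x_1=f^nx,\qquad f_0=f,\qquad f_1=f^nf'f^{-n},
\]
extended periodically by means of~$g$, form an~$8\beta$-chain.

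By Proposition~\ref{prop:chains}, the element~$g$ has infinite order. The last statement of that proposition shows, together with~(H3), that a generator of~$E(g)$ has stable length greater than~$B$. This length is also at most~$\rho/100$. By Proposition~\ref{prop:sc}, the element~$g$ fixes no apex, and Lemma~\ref{lem:survival} applies.
\end{proof}

\section{Uniform monsters}\label{sec:monsters}

We can now iterate the construction and pass to the limit.

\begin{definition}
A group that satisfies the law~$x^p=1$ is {\em$\ell$-uniform} if any two of its elements~$c\neq1$ and~$t$ satisfy an equation of the form~\eqref{eq:uniform}.
\end{definition}

The exponents in~\eqref{eq:uniform} matter only modulo~$p$, so this condition is a single universal sentence. Every nontrivial~$\ell$-uniform group is simple.

\begin{theorem}{\upshape\bf(Uniform monsters)}\label{thm:monster}
For every sufficiently large prime~$p$ there are an integer~$\ell$ and a nonabelian~$\ell$-uniform group~$T=\langle a,b\rangle$ of exponent~$p$ with the following property. For all noncommuting~$c,t\in T$ there are words~$u$ and~$v$ of length at most~$\ell$ such that~$(u(c,t),v(c,t))$ is simultaneously conjugate to~$(a,b)$.
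\end{theorem}

\begin{proof}
Let~$p$ be as in Section~\ref{ssec:constants}. Starting with Example~\ref{ex:tree}, Proposition~\ref{prop:induction} gives admissible actions of groups~$G_s$ on spaces~$X_s$, for~$s\geqslant0$, with surjections~$G_s\to G_{s+1}$ and equivariant~$\lambda$-Lipschitz maps~$X_s\to X_{s+1}$. Let~$T$ be the colimit of the~$G_s$. It is nonabelian, because~$a$ and~$b$ commute in no~$G_s$.

The amount by which a given element of~$G_0$ moves the base point of~$X_s$ tends to zero. For large~$s$ its image therefore has order dividing~$p$, or its~$p$-th power is a power of a power relator. Thus~$T$ has exponent~$p$. Commuting elements of~$T$ have commuting preimages in some~$G_s$, so they generate a cyclic group. In other words, the centralizer of~$c\neq1$ in~$T$ is~$\langle c\rangle$. This gives~\eqref{eq:uniform} for commuting elements as soon as~$\ell\geqslant p$.

Now let~$c,t\in T$ be noncommuting. Let~$s$ be minimal such that they have preimages in~$G_s$ that move a common point of~$X_s$ by at most~$\varepsilon$. Such an~$s$ exists, and it is positive by Example~\ref{ex:tree}. We keep the names~$c$ and~$t$ for all preimages that we choose. Since they do not commute, they fix no common apex. By Lemma~\ref{lem:base}, they lift to elements of~$G_{s-1}$ that move a point~$x\in\lambda X_{s-1}$ by at most~$\beta$. By the minimality of~$s$ and~(H6), one of~$c$, $t$, and~$ct$ has infinite order in~$G_{s-1}$. Proposition~\ref{prop:commutator} provides a commutator
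\[
g=f^nc'f^{-n}c'^{-1}
\]
that has infinite order in~$G_s$ and moves~$\bar x\in X_s$ by at most~$\rho/100$.

In~$G_s$, choose~$t'\in\{t,ct\}$ so that it does not commute with~$g$. Both~$g$ and~$t'$ move~$\bar x$ by at most~$\rho$, so by~(A4) the pair~$(g,t')$ is conjugate to a basic pair. Hence there are a power~$g_*$ of~$g$, a selected pair with marked pair~$(g_1,t_1g_1t_1^{-1})$, and an element~$q\in G_s$ such that
\[
q(g_1,t_1g_1t_1^{-1})q^{-1}=(g_*,h_*),\qquad\text{where }h_*=t'g_*t'^{-1}.
\]
The relators~\eqref{eq:relator} of that selected pair give the equations
\[
W_1(g_*,h_*)=qt_1q^{-1},\qquad
W_2(g_*,h_*)=qaq^{-1},\qquad
W_3(g_*,h_*)=qbq^{-1}
\]
in~$T$. The last two show that~$g_*\neq1$ in~$T$. Both~$t'$ and~$qt_1q^{-1}$ conjugate~$g_*$ to~$h_*$, so the first one gives
\[
t'=W_1(g_*,h_*)\,g_*^k
\]
for some~$k$.

In~$T$ we may reduce all exponents in these expressions modulo~$p$. Each~$W_j$ has at most~$M+2$ syllables. Therefore~$qaq^{-1}$, $qbq^{-1}$, and~$t'$ are represented by words in~$c$ and~$t$ whose length is bounded in terms of~$p$ and~$M$ alone. These words have exponent sum zero in~$t$, because~$g$ has. Since~$t$ is~$t'$ or~$c^{-1}t'$, it is a product of a bounded number of elements~$t^ic^{\pm1}t^{-i}$. Replacing~$c^{-1}$ by~$c^{p-1}$ gives~\eqref{eq:uniform}.
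\end{proof}

The group~$T$ is a Tarski monster. It is infinite, being a nonabelian simple~$p$-group. Any two noncommuting elements generate it, so that its proper nontrivial subgroups have order~$p$.

\section{Varieties}\label{sec:varieties}

Let~$\calK$ be a class of~$\ell$-uniform groups of exponent~$p$ that is defined by universal sentences and contains a nontrivial group. It is closed under subgroups and ultraproducts, and it contains~$\bbZ/p$. In this section we determine the structure of the variety~$\calV$ that it generates.

\subsection{Spaces of simple quotients}

Let~$F$ be a free group of finite rank, with commutator subgroup~$F'$. The normal subgroups~$\omega$ of~$F$ form a compact, totally disconnected Hausdorff space, in which each condition~$h\in\omega$ defines a clopen set. Let~$\Omega$ be the closed subspace of those~$\omega$ for which~$F/\omega$ is a nonabelian group in~$\calK$. For a closed subset~$U\subseteq\Omega$ we put
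\[
N_U=\bigcap_{\omega\in U}\omega\qquad\text{and}\qquad F_U=F/N_U.
\]
The first step is J\'onsson's lemma~\cite{Jonsson} in the form that suits groups.

\begin{lemma}\label{lem:Jonsson}
If~$P\supseteq N_U$ is a normal subgroup such that~$F/P$ is nonabelian and simple, then~$P\in U$.
\end{lemma}

\begin{proof}
Suppose not. Every~$\omega\in U$ is a maximal normal subgroup, so it contains an element outside~$P$. By compactness there are~$h_1,\dots,h_k\notin P$ such that every~$\omega\in U$ contains one of them. The iterated commutator of their normal closures lies in~$N_U$. But it maps onto~$F/P$, because each of the normal closures does and~$F/P$ is perfect.
\end{proof}

\begin{proposition}{\upshape\bf(Patching)}\label{prop:patching}
The groups~$F_U$ are perfect. For disjoint closed sets~$U$ and~$U'$, the natural map~$F_{U\cup U'}\to F_U\times F_{U'}$ is an isomorphism.
\end{proposition}

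\begin{proof}
Assume first that~$F_U$ is perfect. Then~$F/N_UN_{U'}$ is finitely generated and perfect. If it were nontrivial, it would have a nonabelian simple quotient, and Lemma~\ref{lem:Jonsson} would give a point of~$U\cap U'$. So~$N_UN_{U'}=F$, which is the second statement for this~$U$.

For each~$\omega\in\Omega$, finitely many relations express the generators of~$F/\omega$ as products of commutators. These relations hold on a neighborhood of~$\omega$. We can therefore partition~$\Omega$ into finitely many clopen sets~$U_i$ with~$F_{U_i}$ perfect. By the first part and induction,~$F_\Omega$ is the product of the~$F_{U_i}$. Hence it is perfect, and so are its quotients~$F_U$.
\end{proof}

\begin{proposition}\label{prop:normal}
Every normal subgroup~$N\supseteq N_\Omega$ of~$F$ is of the form~$N_U$.
\end{proposition}

\begin{proof}
Let~$U=\{\omega\in\Omega\,|\,N\subseteq\omega\}$, and let~$h\in N_U$. The set~$U'=\{\omega\in\Omega\,|\,h\notin\omega\}$ is clopen and disjoint from~$U$. As before, Lemma~\ref{lem:Jonsson} shows that the perfect group~$F/NN_{U'}$ is trivial. Thus the image of~$N$ in~$F_\Omega=F_{U'}\times F_{\Omega\setminus U'}$ projects onto the first factor. Being normal, it contains the commutator subgroup of that factor, which is the whole factor. The image of~$h$ lies in this factor, so~$h\in N$.
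\end{proof}

\subsection{The groups in the variety}

\begin{theorem}{\upshape\bf(Structure)}\label{thm:structure}
Every finitely generated group in~$\calV$ is the direct product of a group~$F_U$ and an elementary abelian~$p$-group. Every group in~$\calV$ is a subdirect product of simple groups from~$\calK$.
\end{theorem}

\begin{proof}
The free group of~$\calV$ on the generators of~$F$ is~$F/(N_\Omega\cap F'F^p)$. Since~$F_\Omega$ is perfect, this is~$F_\Omega\times F/F'F^p$. Let~$N$ be a normal subgroup of the product, with projections~$N_1$ and~$N_2$. By Proposition~\ref{prop:normal}, all quotients of~$F_\Omega$ are subdirect products of nonabelian simple groups, so they have trivial center. It follows that
\[
N_1=[N_1,F_\Omega]=[N,F_\Omega]\subseteq N.
\]
Thus~$N=N_1\times N_2$, and the first statement follows from Proposition~\ref{prop:normal}.

Now let~$G\in\calV$ be arbitrary, and let~$g\neq1$ be an element. By the first statement, every finitely generated subgroup containing~$g$ has a homomorphism to a group in~$\calK$ that does not kill~$g$. Choose an ultrafilter on the directed set of these subgroups that contains all of its tails. The homomorphisms combine to one from~$G$ to the ultraproduct of their targets, and this does not kill~$g$ either. Its image is a nontrivial group in~$\calK$, hence simple.
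\end{proof}

Together with the monsters of Section~\ref{sec:monsters}, this gives the result announced in the introduction.

\begin{theorem}\label{thm:main}
For every sufficiently large prime~$p$ there is a nonabelian semisimple variety of groups of exponent~$p$. It is generated by a Tarski monster that embeds into each of its nonabelian members.
\end{theorem}

\begin{proof}
Let~$T$ be as in Theorem~\ref{thm:monster}, and let~$\calK$ be the class defined by all universal sentences that hold in~$T$. Then~$\calV$ is the variety generated by~$T$, and it is semisimple by Theorem~\ref{thm:structure}.

It remains to embed~$T$ into a nonabelian two-generator group in~$\calV$. Such a group has a direct factor~$F_U$, with~$F$ of rank two and~$U$ nonempty. For words~$u,v\in F$ of length at most~$\ell$, let~$\Omega_{u,v}$ consist of those~$\omega\in\Omega$ for which~$a\mapsto u$, $b\mapsto v$ defines an embedding~$T\to F/\omega$. These finitely many sets are closed. By Theorem~\ref{thm:monster}, their union contains all kernels of homomorphisms~$F\to T$ with nonabelian image. Those kernels are dense in~$\Omega$, because a finite system of equations and inequations that is solvable in a group from~$\calK$ is solvable in~$T$. Hence the sets~$\Omega_{u,v}$ cover~$U$, and one of them contains a nonempty clopen subset~$U'$ of~$U$. Then~$T$ embeds into~$F_{U'}$, which is a direct factor of~$F_U$ by Proposition~\ref{prop:patching}.
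\end{proof}

\subsection{Applications}

We return to an arbitrary class~$\calK$ as above. Patching turns the many equations~\eqref{eq:uniform} into a single word that tests whether two elements commute.

\begin{proposition}\label{prop:switch}
There is a word~$\sigma(x,y,z)$ in the normal closure of~$[x,y]$ such that, in every group from~$\calK$,
\[
\sigma(x,y,z)=
\begin{cases}
z&\text{if }xy\neq yx,\\
1&\text{if }xy=yx.
\end{cases}
\]
\end{proposition}

\begin{proof}
Let~$F$ be free on~$x$, $y$, $z$, and let~$U=\{\omega\in\Omega\,|\,[x,y]\notin\omega\}$. The free group of rank three in~$\calV$ is~$F_U\times F_{\Omega\setminus U}\times F/F'F^p$, and its element~$(z,1,1)$ takes the stated values. By Theorem~\ref{thm:structure}, this element is trivial modulo the normal closure of~$[x,y]$. It is therefore represented by a word in that normal closure.
\end{proof}

\begin{corollary}\label{cor:dpc}
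There is a bound~$k$ such that, in every group of~$\calV$, every element in the normal closure of an element~$c$ is a product of at most~$k$ conjugates of~$c^{\pm1}$. In particular, the variety of Theorem~\ref{thm:main} has definable principal congruences, although it does not satisfy the law~$[x,y,x]=1$.
\end{corollary}

\begin{proof}
Let~$d$ lie in the normal closure of~$c$. We may assume that the ambient group is finitely generated, so that it is~$F_U\times Z$ with~$Z$ elementary abelian. For some~$0\leqslant i<p$, the element~$d'=dc^{-i}$ lies in~$F_U$. The set of~$\omega\in U$ for which~$c$ is nontrivial in~$F/\omega$ is clopen. Near each of its points some element fails to commute with~$c$. By compactness and Proposition~\ref{prop:patching}, one element~$t$ fails to commute with~$c$ at all of them.

We have~$d'=\sigma(c,t,d')$. Indeed, this holds in~$F/\omega$ if~$c$ is nontrivial there, and both sides are trivial in the remaining groups~$F/\omega$ and in~$Z$. Hence~$d=\sigma(c,t,d')c^i$ is a product of a bounded number of conjugates of~$c^{\pm1}$. Groups that satisfy~$[x,y,x]=1$ are nilpotent, and~$T$ is not.
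\end{proof}

\begin{example}
There are finitely based nonabelian semisimple varieties. Take~$p$ and~$\ell$ from Theorem~\ref{thm:monster}, and let~$\calK$ be the class of all~$\ell$-uniform groups of exponent~$p$. By Theorem~\ref{thm:structure}, the subdirectly irreducible groups in~$\calV$ are the nontrivial groups in~$\calK$, and these form a finitely axiomatizable class. A variety of finite type with definable principal congruences and a finitely axiomatizable class of subdirectly irreducible members is finitely based~\cite[Theorem~1]{Baker+Wang}.
\end{example}

\begin{example}
The variety~$\calV$ of Theorem~\ref{thm:main} contains exactly three quasivarieties: the trivial one, that of the elementary abelian~$p$-groups, and~$\calV$ itself. A nonabelian one contains~$T$, hence~$\calK$, and hence~$\calV$ by Theorem~\ref{thm:structure}.
\end{example}

\begin{example}
In the same variety, the free group of finite rank~$n\geqslant2$ is the direct product of an infinite perfect group and~$(\bbZ/p)^n$. A finite set of relations cuts out a clopen subset of~$\Omega$. Every group that is finitely presented in~$\calV$ is therefore a direct factor of a free group of~$\calV$, and in particular it is projective.
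\end{example}

Our varieties contain simple groups of arbitrarily large cardinality, namely the ultrapowers of~$T$. We do not know whether every nonabelian semisimple variety of groups must do so.

\end{document}
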